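\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{\bf Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Recovering transition probabilities from multistate\\ current status data on arbitrary transition graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A current status study records the state of each unit once and never follows a unit between two inspections. Such data reveal state occupation probabilities, but they appear to say nothing about flow around cycles of the transition graph, and nonparametric methods for them have been built for trees. We show that covariates remove this obstacle. We consider Markov models on an arbitrary graph, with recovery allowed, in which each intensity is an unknown function of time multiplied by an unknown function of the covariates. Under a generic condition, for which one continuous covariate is enough, all intensities are globally identified on the window of inspection times. Generically, finitely many covariate patterns also suffice. We then prove that the error in the transition probabilities is at most a constant times the error in the occupation probabilities, outside a covariate set of arbitrarily small probability. With unknown monotone single index links, least squares therefore estimates all transition probabilities at the locally minimax rate $n^{-1/3}$, the rate for a single survival curve. With Cox links, we construct a $\sqrt n$-consistent, asymptotically normal estimator of all transition-specific regression parameters. Dependence within clusters is unrestricted.

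\medskip
\noindent{\bf Keywords:} Clustered data; identifiability; minimax rate; monotone single index model; reversible transitions; transition probability.
\end{abstract}

\section{Introduction}

The prognosis of a patient is described by transition probabilities (TPs): given the present stage of disease, what will the stage be some years later? A cross-sectional survey provides something different. Each unit starts in a known state and is inspected once, so the data inform us directly only about the state occupation probabilities (SOPs). Whether TPs can be recovered from such current status data, and how accurately, is a basic question for this design.

Our starting point is the study of periodontal disease by \citet{das}. They combine a monotone single index with a Dirichlet model for the relative times spent in the stages of a forward chain, and report TPs for individual teeth. They prove identifiability of the link and the index when the error law and the random effects covariance are held fixed. Their results do not cover identifiability of the TPs or rates of convergence, and they name reversible transitions as a possible extension.

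Reversibility is a real obstacle. SOPs determine only the net flow into each state, so any flow around a cycle cancels. For example, faster onset can be offset exactly by faster recovery. The same difficulty is well known for single-cell snapshots \citep{weinreb}. Nonparametric methods for multistate current status data accordingly work with trees \citep{ds,lan,ad}. Even with repeated inspections, \citet{gu} and \citet{gp} exclude returns to earlier states, citing identifiability and consistency. The semiparametric theory of \citet{gu} is the closest to ours. It includes random effects, which we do not treat, but it requires an acyclic graph and a starting state that ranges over all non-absorbing states. Cycles have been handled under time homogeneity, for aggregate counts by \citet{klv} and for drift fields by \citet{nm}. They have also been handled with parametric entry and exit hazards for repeated cross-sections \citep{moffitt,pelzer}, and the idea of using covariates to separate entry from exit goes back at least to that literature. We know of no earlier identification theorem or convergence rate for general graphs with unspecified baseline intensities and one inspection per unit.

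We supply both, for the multiplicative intensity model with unknown links. This model is the Markov counterpart of the accelerated failure time model of \citet{das}; neither contains the other. \textit{First}, we prove global identifiability on every graph, against a much larger class of competing models. \textit{Second}, we prove a Lipschitz bound that transfers any rate for the SOPs, frequentist or Bayesian, to the TPs. \textit{Third}, for monotone single index links we obtain the locally minimax rate $n^{-1/3}$, familiar from a single event time \citep{gw}. \textit{Finally}, we obtain $\sqrt n$ inference for Cox regression parameters on every graph, which \citet{huang} established for a single transition. All four results rest on one fact. For generic values of the covariate multipliers, the SOPs of the states leading to a given state satisfy no linear relation whose coefficients lie in a prescribed finite-dimensional space of functions of time.

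Section \ref{s:method} gives the model and the results. Section \ref{s:app} specializes them to periodontal disease, and Section \ref{s:conc} discusses their limits. Proofs are in the Supplement.

\section{Statistical methodology}\label{s:method}

\subsection{Model and likelihood}

Let $\mathcal K=\{0,\ldots,K\}$, $K\ge1$, be the state space. The possible transitions form a set $E$ of $J$ ordered pairs $e=(e^-,e^+)$ of distinct states. We assume only that every state can be reached from $0$. Given covariates $X=x\in\X\subset\R^d$, the process $S$ is Markov on $[0,\tau]$, starts at $S(0)=0$, and has intensities
\begin{equation}\label{eq:model}
q_e(t,x)=\lambda_e(t)\,g_e(x),\qquad e\in E .
\end{equation}
The baselines $\lambda_e$ are integrable and positive almost everywhere, and $\Lambda_e(t)=\int_0^t\lambda_e$. The links $g_e$ are positive and measurable. The parameter $\theta=(\lambda,g)$ is unknown. Important cases are \emph{monotone single index links} $g_e(x)=\phi_e(x^\top\beta_e)$ and \emph{Cox links} $g_e(x)=\exp(x^\top\beta_e)$.

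Vectors indexed by states are rows, $\one_r$ is the $r$th unit vector, and $\partial_e=\one_{e^+}-\one_{e^-}$. A dot denotes differentiation in $t$. For $z\in\mathbb C^E$, let $p(t;z)$ solve the forward equation
\begin{equation}\label{eq:forward}
\dot p=\sum_{e\in E}z_e\,\lambda_e(t)\,p_{e^-}\,\partial_e,\qquad p(0;z)=\one_0 .
\end{equation}
The SOPs are $p_\theta(t,x)=p(t;g(x))$. We write $Q_\theta(t,x)$ for the generator and $P_\theta(s,t\mid x)$ for the matrix of TPs from time $s$ to time $t$. By its Picard series, $p(t;z)$ is entire in $z$ and of \emph{exponential type}, that is, bounded by $ce^{c|z|}$ for some $c$.

We observe $n$ independent and identically distributed subjects, each with a fixed number $m$ of units, such as teeth. Unit $j$ of subject $i$ contributes covariates $X_{ij}$, an inspection time $C_{ij}$ in a window $I=[a,\tau]$ with $0<a<\tau$, and $Y_{ij}=\one_{S_{ij}(C_{ij})}$. Each unit marginally follows \eqref{eq:model}, with inspection independent of the process given the covariates. Hence
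\[
\mathbb E(Y_{ij}\mid C_{ij},X_{ij})=p_\theta(C_{ij},X_{ij}),
\]
and the marginal likelihood of a unit is the observed coordinate of this vector. Spatial or other dependence within a subject is arbitrary. The law of $(C_{ij},X_{ij})$, averaged over $j$, is $f(t\mid x)\,dt\,\mu(dx)$ with $f>0$ on $I\times\X$. Below, $X$ has law $\mu$. The law of the data determines $p_\theta$ almost everywhere on $I\times\X$.

\subsection{Identifiability of parameters}

Two examples show what any positive result must exclude.

\begin{example}\label{ex:1}
Suppose that the graph has a cycle when directions are ignored; two opposite edges count as a cycle. Then $\sum_ec_e\partial_e=0$ for some nonzero $c\in\{0,\pm1\}^E$. If the $q_e$ are bounded away from zero and infinity, the intensities $q_e+\varepsilon c_e/p_{\theta,e^-}$ are positive on $I$ for small $\varepsilon$ and produce the same SOPs. Thus the TPs are not identified without covariates. Nor are they identified if intensities may be arbitrary functions of $(t,x)$.
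\end{example}

\begin{example}\label{ex:2}
Take the edges $01,02,12,21$ and $\lambda_e\equiv1$. If $z_{01}z_{12}=z_{02}z_{21}$, then $(p_1,p_2)=(z_{01},z_{02})\int_0^tp_0$ and the two flows between states $1$ and $2$ cancel. Multiplying $z_{12}$ and $z_{21}$ by a common factor leaves the SOPs unchanged. So the Cox model is not identified when $\beta_{01}+\beta_{12}=\beta_{02}+\beta_{21}$, even if the four vectors are distinct and nonzero.
\end{example}

We therefore rule out exact relations among the links. Call $g$ \emph{diffuse} if
\[
\mu\{x:F(g(x))=0\}=0\quad\text{for every entire function $F\not\equiv0$ of exponential type on }\mathbb C^E .
\]
This condition does not involve the baselines. It needs no exclusion restriction and no large support.

\begin{proposition}\label{p:diffuse}
{\rm(a)} If $g(X)$ has a Lebesgue density, then $g$ is diffuse.

Suppose next that the conditional law of the first coordinate of $X$, given the others, has no atoms.

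{\rm(b)} Cox links are diffuse if the first coordinates $\beta_{e1}$, $e\in E$, are linearly independent over $\mathbb Q$. In particular, they are diffuse for Lebesgue almost every $\beta$.

{\rm(c)} Fix $B>1$ and vectors $\beta_e$, possibly all equal, with $\beta_{e1}\ne0$ and $|x^\top\beta_e|\le R$ on $\X$. Give the space of $J$-tuples of continuous nondecreasing functions $\phi_e:[-R,R]\to[1/B,B]$ the uniform norm. The tuples that yield diffuse single index links form a dense $G_\delta$ set.
\end{proposition}

A \emph{competitor} is a Markov model on $I$ with edges in $E$, nonnegative intensities $\tilde q_e(t,x)$, and an arbitrary covariate-dependent law at time $a$. It has \emph{finite rank} if each $\tilde q_e$ is a finite sum of products of an integrable function of $t$ and a function of $x$. This covers \eqref{eq:model} with any links, as well as additive hazards models and models with finitely many strata.

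\begin{theorem}\label{t:id}
Fix any graph and any baselines $\lambda$.

{\rm(a)} Let $g$ be diffuse. A competitor of finite rank whose SOPs equal $p_\theta$ almost everywhere on $I\times\X$ has $\tilde q=q$ almost everywhere, and hence the same TPs on $I$. If some state can be reached from all states, this remains true when the competitor may use edges outside $E$, with $q_e=0$ for those edges. In that case the graph is identified too.

{\rm(b)} Let $X$ take exactly $M>8(K+1)J^2$ values $x_1,\ldots,x_M$, each with positive probability. For Lebesgue almost every $(g(x_1),\ldots,g(x_M))\in(0,\infty)^{JM}$, every competitor of the product form \eqref{eq:model} with SOPs $p_\theta$ has $\tilde q=q$ almost everywhere.
\end{theorem}

The product $q_e$ determines $g_e$ and the restriction of $\lambda_e$ to $I$, up to the obvious constant factor. Part (b) shows that continuous covariate variation is not essential. Its bound on $M$ is not meant to be sharp.

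\subsection{Stability of the transition probabilities}

The proof of Theorem \ref{t:id} continues \eqref{eq:forward} analytically to negative intensities. Uniqueness obtained by analytic continuation often comes with only logarithmic stability. Here the stability is Lipschitz.

Fix $B>1$, and let $\Theta$ consist of all $(\lambda,g)$ whose components are measurable with values in $[1/B,B]$. Given $\theta^0\in\Theta$, put
\[
\Theta(\rho)=\{\theta\in\Theta:\|\Lambda-\Lambda^0\|_\infty+\|g-g^0\|_\infty\le\rho\}.
\]
For $A\subset\X$, let $\|\cdot\|_A$ be the norm of $L^2(I\times A,dt\,d\mu)$, and measure the error in the TPs by
\[
L_A(P,\tilde P)^2=\int_A\iint_{a\le s\le t\le\tau}|P(s,t\mid x)-\tilde P(s,t\mid x)|^2\,ds\,dt\,\mu(dx).
\]

\begin{theorem}\label{t:stab}
Let $\theta^0\in\Theta$ have diffuse links and let $0<\eta<1$. There are a set $A$ with $\mu(A)\ge1-\eta$ and constants $\rho>0$, $c<\infty$ such that
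\begin{equation}\label{eq:stab}
L_A(P_\theta,P_{\tilde\theta})\le c\,\|p_\theta-p_{\tilde\theta}\|_A\qquad\text{for all }\theta\in\Theta(\rho),\ \tilde\theta\in\Theta .
\end{equation}
If $\X$ is bounded, $X$ has a nonsingular covariance matrix, and $\theta,\tilde\theta$ are restricted to Cox links, then one may take $A=\X$.
\end{theorem}

No smoothness is assumed, and $\tilde\theta$ need not be close to $\theta^0$. For general links the exceptional set cannot be dropped. In Example \ref{ex:2}, let $g^0(X)$ have a density that is positive near an interior point $z^*$ of $[1/B,B]^E$ with $z^*_{01}z^*_{12}=z^*_{02}z^*_{21}$. Multiply $g^0_{12}$ and $g^0_{21}$ by a fixed factor slightly above one on $\{|g^0(x)-z^*|<\varepsilon\}$. On that set the SOPs change by $O(\varepsilon)$, whereas the TPs change by an amount of order one.

Theorem \ref{t:stab} also applies to Bayesian procedures. If $f\ge1/B$, then $\|p_\theta-p_{\tilde\theta}\|_\X$ is at most a constant times the Hellinger distance between the corresponding laws of $(C,X,S(C))$. Any posterior on $\Theta$ that contracts at $\theta^0$ in this Hellinger distance therefore contracts at the same rate in $L_A$.

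\subsection{Estimation of state occupation and transition probabilities}

From now on, $\X$ is bounded and $1/B\le f\le B$. Let $\mathcal B$ be a set of unit vectors $\beta$ for which $X^\top\beta$ has a density bounded by $B$. Let $\Theta_{\rm SI}\subset\Theta$ consist of the parameters with $g_e(x)=\phi_e(x^\top\beta_e)$, where $\beta_e\in\mathcal B$ and $\phi_e:\R\to[1/B,B]$ is monotone. Let $\hat\theta$ be a measurable minimizer over $\Theta_{\rm SI}$, to within $1/n$, of
\begin{equation}\label{eq:ls}
\frac1{nm}\sum_{i,j}|Y_{ij}-p_\theta(C_{ij},X_{ij})|^2 .
\end{equation}

\begin{theorem}\label{t:rate}
Let $\theta^0\in\Theta_{\rm SI}$ have diffuse links, and let $0<\eta<1$. The set $A$ and radius $\rho$ of Theorem \ref{t:stab} can be chosen so that, with $\mathcal N=\Theta_{\rm SI}\cap\Theta(\rho)$, the following hold.

{\rm(a)} Uniformly over the true parameter $\theta\in\mathcal N$ and the dependence within subjects,
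\[
\|p_{\hat\theta}-p_\theta\|_\X+L_A(P_{\hat\theta},P_\theta)=O_P(n^{-1/3}).
\]

{\rm(b)} Suppose that the units are independent and that each $\lambda^0_e$ takes values in a compact subset of $(1/B,B)$. Then, for some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\hat P}\ \sup_{\theta\in\mathcal N}\ \Pr\nolimits_\theta\{L_A(\hat P,P_\theta)\ge cn^{-1/3}\}>0,
\]
where the infimum is over all estimators. This holds even if the links are known.
\end{theorem}

The estimator does not depend on $\eta$. Hence, under $\theta^0$, the $L^2(ds\,dt)$ error of the estimated TPs for a new unit with covariates drawn from $\mu$ is $O_P(n^{-1/3})$.

\subsection{Inference for the regression parameters}\label{s:cox}

Let $\Theta_{\rm Cox}\subset\Theta$ consist of the parameters with Cox links whose baselines have a $B$-Lipschitz derivative. Stack the $\beta_e$ in a column $\beta\in\R^{Jd}$. We turn the forward equation into a moment condition, in the spirit of \citet{hs}, and then use orthogonalization and cross-fitting as in \citet{chern}.

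For $\theta\in\Theta_{\rm Cox}$, let $Z_1(t,x)$ be the matrix with rows $g_ep_{\theta,e^-}\partial_e$, $e\in E$. Let $Z_2(t,x)$ be the matrix with rows $x_l\lambda_eg_ep_{\theta,e^-}\partial_e$, $e\in E$, $l\le d$. Put $w(t)=(t-a)(\tau-t)$. For a covariate law $\nu$, write $\nu(\cdot)$ for integration over $x$ at fixed $t$, and define
\begin{equation}\label{eq:instr}
\begin{gathered}
\Gamma=\nu(Z_2Z_1^\top)\,\nu(Z_1Z_1^\top)^{-1},\qquad \Phi=w\,(Z_2-\Gamma Z_1),\\
\Psi=\dot\Phi+\Phi Q_\theta^\top,\qquad \Omega=\int_I\nu(\Phi Z_2^\top)\,dt .
\end{gathered}
\end{equation}

Split the subjects into three parts whose sizes differ by at most one. From the first part, compute the least squares estimator $\hat\theta=(\hat\lambda,\hat\beta)$ over $\Theta_{\rm Cox}$, and an estimator $\hat f$ of $f$ with values in $[1/B,B]$. From the second, compute the empirical law $\hat\mu$ of the covariates. Let $\hat\Psi,\hat\Omega$ be \eqref{eq:instr} evaluated at $(\hat\theta,\hat\mu)$. With ``avg'' denoting the average over the units of the third part, form
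\begin{equation}\label{eq:onestep}
\hat\beta-\hat\Omega^{-1}\operatorname{avg}\frac{\hat\Psi(C_{ij},X_{ij})\{Y_{ij}-p_{\hat\theta}(C_{ij},X_{ij})\}^\top}{\hat f(C_{ij}\mid X_{ij})},
\end{equation}
using $\hat\beta$ if an inverse does not exist. Let $\beta^\dagger$ be the mean of the three estimators obtained by rotating the parts.

\begin{theorem}\label{t:cox}
Let the true parameter $\theta^0\in\Theta_{\rm Cox}$ have diffuse links, let $X$ have a nonsingular covariance matrix, and suppose that $\|\hat f-f\|_\X=o_P(n^{-1/14})$. Then the quantities \eqref{eq:instr} are well defined at $(\theta^0,\mu)$, the matrix $\Omega$ is positive definite, and
\[
\sqrt n\,(\beta^\dagger-\beta^0)\rightsquigarrow N\big(0,\ \Omega^{-1}\operatorname{Var}(\zeta_1)\,\Omega^{-1}\big),\qquad
\zeta_i=\frac1m\sum_{j=1}^m\frac{\Psi(C_{ij},X_{ij})\{Y_{ij}-p_{\theta^0}(C_{ij},X_{ij})\}^\top}{f(C_{ij}\mid X_{ij})}.
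\]
The plug-in estimator of the covariance matrix is consistent.
\end{theorem}

When the inspection density is known by design, one takes $\hat f=f$.

\section{Application: periodontal disease with recovery}\label{s:app}

\citet{das} classify a tooth as slightly, moderately or severely diseased, or missing, and use the chain $0\to1\to2\to3$. Allowing a tooth to improve gives
\[
0\rightleftarrows1\rightleftarrows2\to3 .
\]
There are now five unknown intensities and only three free SOPs. Nevertheless, under \eqref{eq:model} with diffuse links, one examination per subject identifies all five. By Proposition \ref{p:diffuse}(c), generic monotone links are diffuse even if all transitions share one risk index, provided that a continuous covariate enters it. State $3$ can be reached from every state, so Theorem \ref{t:id}(a) also identifies the graph. In particular, if the truth is a forward chain with diffuse links, no model of finite rank with recovery on $I$ can reproduce the data.

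For this graph one can take $A=\X$ in Theorems \ref{t:stab} and \ref{t:rate}, provided that the window starts early enough, that is, $a\le a_0$ for some $a_0>0$ depending on $\lambda^0$ and $B$. This is proved at the end of Section \ref{s:stabproof} of the Supplement. These statements concern the model; we have not reanalyzed the clinical data.

\section{Conclusions}\label{s:conc}

With multiplicative covariate effects, one inspection per unit generically determines the dynamics of a Markov multistate model on the inspection window. Cycles, recovery and unknown monotone links do not slow the rate of estimation.

The results have limits. Some restriction on the interaction of time and covariates is needed by Example \ref{ex:1}, and some genericity is needed by Example \ref{ex:2}. Diffuseness is sufficient but not necessary. It excludes a transition without any covariate effect, and two transitions with identical links, so Theorem \ref{t:cox} does not justify tests of those hypotheses. The constant in \eqref{eq:stab} comes from a compactness argument and can be large near a relation among the links. The Markov property is imposed on each unit's marginal process, so frailty and semi-Markov models are not covered. We make no claim about the efficiency of $\beta^\dagger$ or the cost of minimizing \eqref{eq:ls}.

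\newpage
\section*{\LARGE Supplementary Materials}
Section \ref{s:indep} establishes the linear independence properties of the SOPs. The remaining sections derive identifiability, stability and the results on estimation from them.

\appendix
\section{Linear independence of state occupation probabilities}\label{s:indep}

For a state $v$, let $W_v$ be the set of states from which $v$ can be reached, including $v$. It contains $0$, and no edge enters it from outside. Put $k=|W_v|$, take $\ell\ge1$, and let $N=k\ell$. Let $\mathcal U$ be the open set of $u=(u_1,\ldots,u_N)\in(\R^\ell)^N$ such that any $\ell$ of the $u_i$ are linearly independent. For $\mathbf t=(t_1<\cdots<t_N)\in I^N$, define the $N\times N$ determinant
\[
\Delta_{v,\mathbf t,u}(z)=\det\big[\,p_r(t_i;z)\,u_{il}\,\big],
\]
with rows indexed by $i\le N$ and columns by $(r,l)\in W_v\times\{1,\ldots,\ell\}$. It is entire and of exponential type.

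\begin{lemma}\label{l:det}
For all $v$, $\mathbf t$ and $u\in\mathcal U$, we have $\Delta_{v,\mathbf t,u}\not\equiv0$.
\end{lemma}

\begin{proof}
Write $W=W_v$, and set $z_e=0$ unless both ends of $e$ lie in $W$. Only edges inside $W$ are considered from now on. Since $\sum_{r\in W}p_r=1$, column operations replace $p_v$ by $1$ in the determinant. This settles $k=1$, so let $k\ge2$.

\smallskip\noindent{\bf Step 1: a spanning tree.}
For each $r\in W\setminus\{v\}$, choose the first edge $o(r)$ of a shortest path from $r$ to $v$, and call it an exit edge. Exit edges form no directed cycle. Give them weight $w_e=0$, and give the other edges distinct weights from $\{1,2,4,\ldots\}$. Let $\omega(r)$ be the least weight of a walk from $0$ to $r$. Every directed cycle has positive weight, so a walk of least weight is a simple path.

This path is unique. Indeed, two simple paths from $0$ to $r$ of equal weight use the same non-exit edges. At a first state where they diverged, one of them would leave by a non-exit edge. The other would contain that edge too, and would thus leave the same state twice.

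Consequently $w_e+\omega(e^-)-\omega(e^+)\ge0$ for every edge. Equality holds for exactly one edge $b(r)$ into each $r\ne0$, and for no edge into $0$. The edges $b(r)$ form a tree directed away from $0$.

\smallskip\noindent{\bf Step 2: reduction to the tree.}
List $W\setminus\{v\}$ as $r_1,\ldots,r_{k-1}$, with ancestors in this tree before their descendants. For $y>1$, put $y_{r_j}=y^j$ and $y_v=0$. Choose
\[
z_{o(r)}=-y_r,\qquad z_e=\varepsilon^{w_e}\ \text{ for non-exit edges}.
\]
Put $\kappa_r=\lambda_{o(r)}$ for $r\ne v$, and $\kappa_v=0$. By Step 1, the functions $\varepsilon^{-\omega(r)}p_r$ solve a linear system whose coefficients are polynomials in $\varepsilon$. As $\varepsilon\to0$, they converge to the solution of
\[
\dot\pi_r=y_r\kappa_r\pi_r+c_r\lambda_{b(r)}\pi_{b(r)^-},\qquad \pi(0)=\one_0 .
\]
Here the last term is absent for $r=0$. Otherwise, $c_r=-y_{b(r)^-}$ if $b(r)$ is an exit edge, and $c_r=1$ if it is not. It suffices to show that, for large $y$, the determinant is nonzero when $p_v$ is replaced by $1$ and every other $p_r$ by $\pi_r$.

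\smallskip\noindent{\bf Step 3: growth rates.}
We claim that for $t>0$,
\begin{equation}\label{eq:growth}
y^{-j}\log|\pi_{r_j}(t)|\longrightarrow\int_0^t\kappa_{r_j}\qquad(y\to\infty).
\end{equation}
This is immediate if $r_j=0$. Otherwise, let $0=s_0,\ldots,s_h=r_j$ be the path in the tree. With $\sigma_0=0$ and $\sigma_{h+1}=t$,
\[
\pi_{r_j}(t)=\Big(\prod_{i=1}^hc_{s_i}\Big)\int_{0<\sigma_1<\cdots<\sigma_h<t}\ \prod_{i=1}^h\lambda_{b(s_i)}(\sigma_i)\,
\exp\Big(\sum_{i=0}^hy_{s_i}\int_{\sigma_i}^{\sigma_{i+1}}\kappa_{s_i}\Big)d\sigma .
\]
The prefactor has modulus between $1$ and $y^{k^2}$. The integrand is positive almost everywhere, and $0\le y_{s_i}\le y^{j-1}$ for $i<h$. This gives the upper bound in \eqref{eq:growth}. Restricting to $\sigma_h<\gamma$, where $0<\gamma<t$, bounds the integral below by $c_\gamma\exp(y^j\int_\gamma^t\kappa_{r_j})$, with $c_\gamma>0$ independent of $y$. Letting $y\to\infty$ and then $\gamma\to0$ gives the lower bound.

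\smallskip\noindent{\bf Step 4: a dominant term.}
Laplace expansion writes the determinant as
\[
\sum_{(N_r)}\pm\prod_{r\in W}\det(u_i)_{i\in N_r}\ \prod_{r\ne v}\prod_{i\in N_r}\pi_r(t_i),
\]
where the sum is over partitions of $\{1,\ldots,N\}$ into sets $N_r$, $r\in W$, of size $\ell$. All the factors $\det(u_i)_{i\in N_r}$ are nonzero. Consider the partition that gives the $\ell$ latest times to $r_{k-1}$, the next $\ell$ latest to $r_{k-2}$, and so on, leaving the earliest to $v$.

Compare any other partition with this one, and let $j$ be the largest index at which the sets $N_{r_j}$ differ. The factors with larger indices cancel exactly. Those with smaller indices contribute $O(y^{j-1})$ to the logarithm of the absolute ratio of the two terms. Since $t\mapsto\int_0^t\kappa_{r_j}$ is strictly increasing, \eqref{eq:growth} shows that index $j$ contributes $-cy^j+o(y^j)$ for some $c>0$. The ratio thus tends to zero. One term dominates, and the determinant is nonzero for large $y$.
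\end{proof}

Let $U$ be a finite-dimensional space of real measurable functions on $I$, modulo null sets. Call $T\subset I$ \emph{pure} if it has positive measure and each member of $U$ is either zero almost everywhere on $T$ or nonzero almost everywhere on $T$. Every set of positive measure contains a pure set: take a subset $T$ of positive measure that minimizes $\dim U|_T$.

\begin{lemma}\label{l:pure}
Let $T$ be pure, let $\psi=(\psi_1,\ldots,\psi_\ell)$ be a basis of $U|_T$ with $\ell\ge1$, and fix $v$. For almost every increasing $\mathbf t\in T^N$, the tuple $u=(\psi(t_i))_{i\le N}$ lies in $\mathcal U$, and the following hold for every real $z$ with $\Delta_{v,\mathbf t,u}(z)\ne0$.

{\rm(i)} If $\alpha_r\in U$ and $\sum_{r\in W_v}\alpha_r(t)p_r(t;z)=0$ a.e.\ on $T$, then every $\alpha_r$ vanishes a.e.\ on $T$.

{\rm(ii)} If $\alpha_e\in U$ and $\sum_e\alpha_e(t)p_{e^-}(t;z)\partial_e=0$ a.e.\ on $T$, then $\alpha_e=0$ a.e.\ on $T$ for every edge into $v$.
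\end{lemma}

\begin{proof}
By purity, $\{t\in T:\psi(t)\in V\}$ is null for every proper subspace $V\subset\R^\ell$. Fubini's theorem then gives $u\in\mathcal U$ for almost every $\mathbf t$. Also, for almost every $\mathbf t$, each point $(t_i,\psi(t_i))$ lies in the support of the image of Lebesgue measure on $T$ under $t\mapsto(t,\psi(t))$. Fix $\mathbf t$ with both properties.

In (i), write $\alpha_r=\sum_lc_{rl}\psi_l$ on $T$. The continuous function $(t,y)\mapsto\sum_{r,l}c_{rl}\,p_r(t;z)y_l$ vanishes almost everywhere for the image measure, hence on its support, hence at each $(t_i,\psi(t_i))$. As $\Delta_{v,\mathbf t,u}(z)\ne0$, all $c_{rl}$ are zero.

For (ii), coordinate $v$ of the relation is
\begin{equation}\label{eq:balance}
\sum_{e:\,e^+=v}\alpha_e\,p_{e^-}-\Big(\sum_{e:\,e^-=v}\alpha_e\Big)p_v=0 .
\end{equation}
The edges into $v$ start at distinct states of $W_v\setminus\{v\}$, so (i) applies.
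\end{proof}

\begin{lemma}\label{l:key}
For every finite-dimensional $U$ there is an entire function $F_U\not\equiv0$ of exponential type such that, for real $z$ with $F_U(z)\ne0$ and $\alpha_e\in U$,
\[
\sum_{e\in E}\alpha_e(t)\,p_{e^-}(t;z)\,\partial_e=0\ \text{ a.e.\ on }I\quad\Longrightarrow\quad\alpha_e=0\ \text{ for all }e .
\]
If $W_v=\mathcal K$ for some $v$, the sum may run over all ordered pairs of distinct states.
\end{lemma}

\begin{proof}
There are finitely many pure sets such that only the zero element of $U$ vanishes on all of them. Indeed, if some $\alpha\ne0$ vanishes on those chosen so far, add a pure subset of $\{\alpha\ne0\}$; this lowers the dimension of the space of such $\alpha$. For each of these sets and each $v$, take one determinant from Lemma \ref{l:pure}. Let $F_U$ be their product. It is not identically zero by Lemma \ref{l:det}, and Lemma \ref{l:pure}(ii) gives the first claim. If some $W_v$ equals $\mathcal K$, Lemma \ref{l:pure}(i) applies to every coordinate \eqref{eq:balance} of a relation over all ordered pairs.
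\end{proof}

\begin{lemma}\label{l:gram}
Let $\theta\in\Theta$ have diffuse links, let $\mu(A)>0$, and let $Z_1$ have rows $g_ep_{\theta,e^-}\partial_e$. Then $G(t)=\int_AZ_1Z_1^\top d\mu$ is Lipschitz and uniformly positive definite on $I$.
\end{lemma}

\begin{proof}
The Lipschitz property follows from \eqref{eq:forward}. Suppose that $c^\top G(t)c=0$ with $c\ne0$ and $t\in I$. By diffuseness, $\sum_ec_ez_ep_{e^-}(t;z)\partial_e=0$ for all $z$. Among the edges with $c_e\ne0$, choose one, $e_*$, whose starting state is closest to $0$. Put $z_e=1$ on $e_*$ and on a shortest path from $0$ to $e_*^-$, and $z_e=0$ elsewhere. The edges of this path have $c_e=0$, so the relation reduces to $c_{e_*}p_{e_*^-}(t;z)=0$. This is impossible, since $p_{e_*^-}(t;z)>0$ for $t\ge a>0$. Uniformity follows from compactness of $I$.
\end{proof}

\section{Identifiability of parameters}

\subsection{Proof of Proposition \ref{p:diffuse}}

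(a) The real zeros of a nonzero entire function form a Lebesgue null set.

(b) Let $F\not\equiv0$ be any entire function. Given the other covariates, $F(g(x))$ equals $\varphi(x_1)=F\big((c_e\exp(\beta_{e1}x_1))_e\big)$ for some constants $c_e>0$, and $\varphi$ is entire. By Kronecker's theorem, the argument of $F$ is dense in the torus $\{z:|z_e|=c_e\text{ for all }e\}$ as $x_1$ runs over the imaginary axis. If $\varphi\equiv0$, then $F$ vanishes on this torus, and $F\equiv0$ by Cauchy's formula. So $\varphi$ has only countably many zeros, and they have conditional probability zero.

(c) For $k\in\mathbb N$, let $\mathcal F_k$ consist of the entire $F$ with $|F(z)|\le k\exp(k|z|)$ and $\max_{|z|\le1}|F|\ge1/k$. By Montel's theorem, it is compact under locally uniform convergence. Let $\mathcal D_k$ be the set of tuples $\phi$ for which $\mu\{F(g(x))=0\}\ge1/k$ for some $F\in\mathcal F_k$. Compactness and the reverse Fatou lemma show that $\mathcal D_k$ is closed. The diffuse tuples form the complement of $\bigcup_k\mathcal D_k$, which is a $G_\delta$ set.

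For density, choose $b_e>0$ so that the numbers $b_e\beta_{e1}$ are linearly independent over $\mathbb Q$. Approximate $\phi_e(u)$ by a strictly increasing continuous function with values in $[1/B,B]$. Approximate the latter by its Bernstein polynomial $\chi_e$ in the variable $\exp(b_eu)$, which preserves monotonicity and the bounds. Each $\chi_e$ is nonconstant and so maps $\mathbb C$ onto $\mathbb C$. Hence $z\mapsto F((\chi_e(z_e))_e)$ is a nonzero entire function whenever $F$ is. The proof of (b) now shows that the approximating links are diffuse. \qed

\subsection{Proof of Theorem \ref{t:id}}

For almost every $x$, the two SOP curves are continuous and therefore agree on all of $I$. Subtracting their forward equations gives
\begin{equation}\label{eq:circ}
\sum_e\{\tilde q_e(t,x)-q_e(t,x)\}\,p_{e^-}(t;g(x))\,\partial_e=0\quad\text{for a.e.\ }t\in I .
\end{equation}

(a) Let $U$ be spanned by the $\lambda_e$ and the finitely many time factors of the competitor. This space does not depend on $x$, and it contains each $\tilde q_e(\cdot,x)-q_e(\cdot,x)$. By diffuseness, $F_U(g(x))\ne0$ for almost every $x$. Both claims follow from Lemma \ref{l:key}.

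(b) The exceptional null set must not depend on the competitor. We obtain it by a dimension count of the kind used by \citet{sontag}.

Fix $v$, $\ell\le2J$ and $\mathbf t$, and put $D=N\ell+1=\dim\mathcal U+1$. We claim that
\[
\mathcal Z_{\mathbf t}=\{(z^1,\ldots,z^D)\in\R^{JD}:\ \text{for some }u\in\mathcal U,\ \Delta_{v,\mathbf t,u}(z^j)=0\text{ for all }j\}
\]
is null. At such a point, Lemma \ref{l:det} shows that each zero $z^j$ has finite order. So for each $j$ there is a partial derivative of $\Delta_{v,\mathbf t,u}$ in $z$, possibly of order zero, that vanishes at $z^j$ and has a nonzero $z$-gradient there. For a fixed choice of these $D$ derivatives, the points $(u,z^1,\ldots,z^D)$ with these properties form a smooth submanifold of codimension $D$, because the $j$th equation involves only $u$ and $z^j$. The submanifold has dimension $JD-1$, so its projection to $\R^{JD}$ is null. There are countably many choices, and the claim follows.

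The set of $(\mathbf t,z^1,\ldots,z^D)$ with $(z^1,\ldots,z^D)\in\mathcal Z_{\mathbf t}$ is a projection of a $\sigma$-compact set, hence Borel. Put $M_0=4(K+1)J^2$, so that $N\ell\le M_0$. By Fubini's theorem, almost every $(z^1,\ldots,z^M)$ has the following property.
\begin{quote}
For all $v$ and $\ell\le2J$, for almost every $\mathbf t$, and for every $u\in\mathcal U$, the function $\Delta_{v,\mathbf t,u}$ vanishes at no more than $M_0$ of the points $z^1,\ldots,z^M$.
\end{quote}
Almost every tuple also satisfies $F_{U_0}(z^j)\ne0$ for all $j$, where $U_0=\operatorname{span}\{\lambda_e\}$. Suppose that $z^j=g(x_j)$ has both properties.

Let $\tilde q_e=\tilde\lambda_e\tilde g_e$ satisfy \eqref{eq:circ}, and put $U=\operatorname{span}\{\lambda_e,\tilde\lambda_e:e\in E\}$. Fix an edge $e$ and a pure set $T$; note that $1\le\dim U|_T\le2J$. By Lemma \ref{l:pure}(ii) with $v=e^+$,
\[
\tilde\lambda_e(t)\,\tilde g_e(x_j)=\lambda_e(t)\,g_e(x_j)\quad\text{a.e.\ on }T
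\]
for all but at most $M_0$ indices $j$. Thus $\tilde\lambda_e/\lambda_e$ is constant on $T$, with value $g_e(x_j)/\tilde g_e(x_j)$ for any such $j$. Since $M>2M_0$, any two pure sets have such an index in common, so the constant does not depend on $T$. Every set of positive measure contains a pure set, so $\tilde\lambda_e/\lambda_e$ is constant a.e.\ on $I$. The coefficients in \eqref{eq:circ} therefore lie in $U_0$, and Lemma \ref{l:key} gives $\tilde q(\cdot,x_j)=q(\cdot,x_j)$ for every $j$. \qed

\section{Proof of Theorem \ref{t:stab}}\label{s:stabproof}

Tildes mark quantities belonging to $\tilde\theta$, and $\|\cdot\|$ is the norm of $L^2(I)$. Constants implicit in $\lesssim$ do not depend on $\theta$, $\tilde\theta$ or $x$. Let $h=\tilde g-g$, and let $H$ be any primitive of $\tilde\lambda-\lambda$. Then $\tilde q_e-q_e=\tilde g_e\dot H_e+h_e\lambda_e$. Integrating by parts in Duhamel's formula
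\[
\tilde P(s,t)-P(s,t)=\int_s^tP(s,u)(\tilde Q-Q)(u)\tilde P(u,t)\,du
\]
gives, for uniformly bounded baselines and links and $0\le s\le t\le\tau$,
\begin{equation}\label{eq:duhamel}
|\tilde P(s,t\mid x)-P(s,t\mid x)|\lesssim|H(s)|+|H(t)|+\int_s^t|H|+|h(x)| .
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
|\tilde p(t,x)-p(t,x)|\lesssim\|\tilde\Lambda-\Lambda\|_\infty+|\tilde g(x)-g(x)| .
\end{equation}

\smallskip\noindent{\bf Step 1: choice of $A$ and reduction.}
Define
\[
\sigma_\theta(x)=\min_{c\in\R^E,\,|c|=1}\ \min_{k\in\R^{K+1}}\Big\|k+\sum_ec_e\int_a^{\,\cdot}\lambda_e(s)\,p_{e^-}(s,x)\,ds\ \partial_e\Big\| .
\]
Lemma \ref{l:key} with $U=\operatorname{span}\{\lambda^0_e\}$ gives $\sigma_{\theta^0}>0$ almost everywhere. Choose $c_0>0$ such that $A=\{\sigma_{\theta^0}\ge2c_0\}$ has $\mu(A)\ge1-\eta$. For $\theta\in\Theta(\rho)$, \eqref{eq:lip} and integration by parts give $\sup_x|\sigma_\theta-\sigma_{\theta^0}|\lesssim\rho$. Hence $\sigma_\theta\ge c_0$ on $A$ when $\rho$ is small.

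Multiply $\tilde g_e$ and divide $\tilde\lambda_e$ by a constant $\gamma_e$, chosen so that $\int_Ah_e\,d\mu=0$. This leaves $\tilde q$ unchanged and keeps both factors in $[B^{-3},B^3]$. Choose the primitive $H$ with $\int_IH=0$, and put $\delta=\tilde p-p$. By \eqref{eq:duhamel}, it suffices to prove that for some $\rho>0$,
\begin{equation}\label{eq:main}
\|H\|+\|h\|_A\lesssim\|\delta\|_A\qquad(\theta\in\Theta(\rho),\ \tilde\theta\in\Theta).
\end{equation}

\smallskip\noindent{\bf Step 2: an identity.}
We have $\dot\delta=\delta\tilde Q+p(\tilde Q-Q)$. Put $\xi(t,x)=\delta(t,x)-\int_a^t\delta\tilde Q\,ds$, so that $\|\xi\|_A\lesssim\|\delta\|_A$. Then
\begin{equation}\label{eq:id0}
\delta(a,x)+\sum_e\int_a^t(\tilde\lambda_e\tilde g_e-\lambda_eg_e)\,p_{e^-}\,ds\ \partial_e=\xi(t,x).
\end{equation}
After integration by parts, this reads
\begin{equation}\label{eq:id}
\sum_e\Big[\tilde g_e\,p_{e^-}H_e(t)-\tilde g_e\int_a^t\dot p_{e^-}H_e\,ds+h_e\int_a^t\lambda_e\,p_{e^-}\,ds\Big]\partial_e+k(x)=\xi(t,x),
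\end{equation}
where $k(x)$ does not depend on $t$. Since $\sigma_\theta\ge c_0$ on $A$, it follows that
\begin{equation}\label{eq:h}
\|h\|_A\lesssim\|H\|+\|\delta\|_A .
\end{equation}

Suppose that \eqref{eq:main} fails for every $\rho$. Then there are $\theta_n\in\Theta(1/n)$ and $\tilde\theta_n\in\Theta$ with
\[
\epsilon_n:=\|H_n\|+\|h_n\|_A>0,\qquad\|\delta_n\|_A/\epsilon_n\to0 .
\]
We pass to subsequences without further comment. By \eqref{eq:lip}, $p_n\to p^0$ uniformly. The derivatives are uniformly bounded, so $\dot p_n(\cdot,x)\to\dot p^0(\cdot,x)$ weakly in $L^2(I)$ for each $x$. Likewise, $\lambda_n\to\lambda^0$ weakly.

\smallskip\noindent{\bf Step 3: $\tilde g_n\to g^0$ in $L^2(A)$.}
The $\epsilon_n$ are bounded, so $\|\delta_n\|_A\to0$. Let $\lambda^*$ and $g^*$ be weak limits of $\tilde\lambda_n$ in $L^2(I)$ and $\tilde g_n$ in $L^2(A)$. The integrals $\int_a^t\tilde\lambda_{n,e}p_{n,e^-}$ converge pointwise and boundedly to $\int_a^t\lambda^*_ep^0_{e^-}$. We may therefore take weak limits in \eqref{eq:id0}. Differentiating the limit in $t$ gives
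\[
\sum_e(\lambda_e^*g_e^*-\lambda^0_eg^0_e)\,p^0_{e^-}\partial_e=0\quad\text{a.e.\ on }I\times A .
\]
By Lemma \ref{l:key} and diffuseness, $\lambda^*_eg^*_e=\lambda^0_eg^0_e$ there. Our normalization gives $\int_Ag^*_e\,d\mu=\int_Ag^0_e\,d\mu$, so $\lambda^*=\lambda^0$ on $I$. Thus the bounded sequence $\dot H_n$ tends weakly to zero. Since $\int_IH_n=0$, we get $H_n\to0$ uniformly. Now \eqref{eq:h} gives $\|h_n\|_A\to0$.

\smallskip\noindent{\bf Step 4: compactness after normalization.}
Divide \eqref{eq:id} by $\epsilon_n$, and put $(\bar H_n,\bar h_n,\bar k_n)=(H_n,h_n,k_n)/\epsilon_n$. The first two are bounded in $L^2$ by definition, and the third is bounded by \eqref{eq:id}. Let $\bar H,\bar h,\bar k$ be their weak limits.

Take the inner product of the divided identity with each row of the matrix $Z_1$ for $\theta^0$, and integrate over $A$. The result has the form
\begin{equation}\label{eq:avg}
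G_n(t)\bar H_n(t)=V_n(t)+o(1)\quad\text{in }L^2(I).
\end{equation}
The matrix $G_n$ comes from the first term of \eqref{eq:id}. By Step 3, it converges uniformly to the matrix $G$ of Lemma \ref{l:gram}. The function $V_n$ collects the other three terms. Since $Z_1$ is bounded and Lipschitz in $t$, uniformly in $x$, the Cauchy--Schwarz inequality shows that the $V_n$ are uniformly bounded and uniformly H\"older of order $1/2$.

By the Arzel\`a--Ascoli theorem and Lemma \ref{l:gram}, $\bar H_n\to\bar H$ strongly in $L^2(I)$. By \eqref{eq:h}, $1=\|\bar H_n\|+\|\bar h_n\|_A\lesssim\|\bar H_n\|+o(1)$. Hence $\bar H\ne0$.

\smallskip\noindent{\bf Step 5: contradiction.}
Strong convergence of $\bar H_n$ and weak convergence of $\dot p_n$ give $\int_a^t\dot p_{n,e^-}\bar H_{n,e}\to\int_a^t\dot p^0_{e^-}\bar H_e$, pointwise and boundedly. The weak limit of the divided identity is therefore
\[
\sum_e\Big[g^0_ep^0_{e^-}\bar H_e(t)-g^0_e\int_a^t\dot p^0_{e^-}\bar H_e\,ds+\bar h_e\int_a^t\lambda^0_ep^0_{e^-}\,ds\Big]\partial_e+\bar k(x)=0 .
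\]
Averaging as in \eqref{eq:avg} shows that $G\bar H$ has a continuous version, so $\bar H$ is bounded. The same equation then shows that $G\bar H$, and hence $\bar H$, is Lipschitz. We may now differentiate in $t$:
\[
\sum_e\big\{g^0_e(x)\dot{\bar H}_e(t)+\bar h_e(x)\lambda^0_e(t)\big\}\,p^0_{e^-}\partial_e=0\quad\text{a.e.\ on }I\times A .
\]
By Lemma \ref{l:key} with $U=\operatorname{span}\{\lambda^0_e,\dot{\bar H}_e\}$, each expression in braces vanishes. Integrating it over $A$ and using $\int_A\bar h_e\,d\mu=0$ gives $\dot{\bar H}_e=0$. As $\int_I\bar H=0$, we get $\bar H=0$, contrary to Step 4. This proves \eqref{eq:main}, and with it \eqref{eq:stab}.

\smallskip\noindent{\bf Cox links.}
Take $\eta$ so small that $\int_A(1,x^\top)^\top(1,x^\top)\,d\mu$ is nonsingular. On $\X$ we have $|h_e(x)|\asymp|\log\gamma_e+x^\top(\tilde\beta_e-\beta_e)|$. Hence
\begin{equation}\label{eq:coxstab}
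|\log\gamma_e|+|\tilde\beta_e-\beta_e|+\sup_{x\in\X}|h_e(x)|\lesssim\|h\|_A .
\end{equation}
Together with \eqref{eq:duhamel} and \eqref{eq:main}, this gives \eqref{eq:stab} on all of $\X$. \qed

\medskip\noindent{\bf The graph of Section \ref{s:app}.}
Let $z\in[1/B,B]^E$, and suppose that $\sum_ec_e\lambda^0_ep_{e^-}(t;z)\partial_e=0$ a.e.\ on $(0,\tau]$. Then $c_{23}=0$, and
\[
c_{r,r+1}\lambda^0_{r,r+1}\,p_r=c_{r+1,r}\lambda^0_{r+1,r}\,p_{r+1},\qquad r=0,1 .
\]
Since $p_r\asymp t^r$ as $t\to0$, this forces $c=0$. The solution spaces of the same relation on $[a,\tau]$ decrease as $a\downarrow0$, so they are trivial for small $a$. Regard $\sigma_{\theta^0}$ as a continuous function of $z=g^0(x)$. The open sets $\{\sigma_{\theta^0}>0\}$ increase as $a\downarrow0$ and cover the compact cube $[1/B,B]^E$. So for all small $a$, the function $\sigma_{\theta^0}$ is bounded away from zero, and Step 1 allows $A=\X$.

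\section{Rates of convergence and asymptotic normality}

We use three standard results from \citet{vw}.
\begin{enumerate}
\item A bounded class of functions on a compact interval, whose derivatives up to order $s-1$ are uniformly bounded and uniformly Lipschitz, has uniform-norm entropy $O(\varepsilon^{-1/s})$ (Theorem 2.7.1).
\item Uniformly bounded monotone functions have $L^2$ bracketing entropy $O(1/\varepsilon)$ under any probability measure (Theorem 2.7.5).
\item Let a uniformly bounded class of loss functions have $L^2$ bracketing entropy $O(\varepsilon^{-\alpha})$, with $0<\alpha<2$. Suppose that, for a semimetric $\varrho$, the excess risk is $\gtrsim\varrho^2$ and the $L^2$ norm of the excess loss is $\lesssim\varrho$. Then an empirical minimizer, to within $1/n$, has $\varrho$-error $O_P(n^{-1/(2+\alpha)})$. The tail bounds depend only on the constants in these conditions (Lemma 3.4.2 and Theorem 3.4.1).
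\end{enumerate}

We apply the third result to the loss of a whole subject, $m^{-1}\sum_j|Y_{ij}-p_{\tilde\theta}(C_{ij},X_{ij})|^2$. Its excess risk is $\int|p_{\tilde\theta}-p_\theta|^2f\,dt\,d\mu\asymp\|p_{\tilde\theta}-p_\theta\|_\X^2$. The loss is a Lipschitz function of the $m$ fitted vectors. So $L^2$ bounds and brackets for the SOPs carry over to it, whatever the dependence within the subject.

\subsection{Proof of Theorem \ref{t:rate}}

(a) We bracket the links as in \citet{bdj}. Let $R=\sup_{\X}|x|$, and take an $\varepsilon^2$-net of $\mathcal B$. If $\beta'$ is the net point nearest to $\beta$, then $\phi(x^\top\beta)$ lies between the two values $\phi(x^\top\beta'\pm R\varepsilon^2)$. Their squared $L^2(\mu)$ distance is $O(\varepsilon^2)$, because $\phi$ is bounded and monotone and $X^\top\beta'$ has a bounded density. Both are monotone functions of $x^\top\beta'$. The links therefore have bracketing entropy $O(1/\varepsilon)$.

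The $\Lambda_e$ have uniform-norm entropy $O(1/\varepsilon)$. By \eqref{eq:lip}, the class $\{p_\theta:\theta\in\Theta_{\rm SI}\}$ has bracketing entropy $O(1/\varepsilon)$. Hence $\|p_{\hat\theta}-p_\theta\|_\X=O_P(n^{-1/3})$ uniformly, and Theorem \ref{t:stab} gives the bound for the TPs.

(b) Take $A$ and $\rho$ as in Section \ref{s:stabproof}. Keep $g=g^0$ and fix an edge $e$. Divide the second half of $I$ into $N=\lceil n^{1/3}\rceil$ equal intervals. Let $T_l$ be the tent function on the $l$th interval with slopes $\pm b$. For $\omega\in\{0,1\}^N$, replace $\Lambda^0_e$ by $\Lambda^0_e+\sum_l\omega_lT_l$. For small fixed $b$ and large $n$, the resulting parameters $\theta_\omega$ lie in $\mathcal N$. By the Varshamov--Gilbert bound, there are at least $2^{N/8}$ vectors $\omega$ with pairwise Hamming distances at least $N/8$.

For two of these vectors, let $\delta$ be the difference of the SOPs and $H^\circ$ the difference of the cumulative baselines. Then $\|H^\circ\|\gtrsim b/N$. Since $H^\circ$ vanishes on the first half of $I$, its centered version $H$ satisfies $\|H\|^2\ge\|H^\circ\|^2/2$. By \eqref{eq:main}, $\|\delta\|_A\gtrsim b/N$. For $s$ in the first half of $I$ and $t$ in the second, we have $\delta(s,x)=0$ and
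\[
\delta(t,x)=p^0(s,x)\{P_{\theta_\omega}-P_{\theta_{\omega'}}\}(s,t\mid x).
\]
Hence $L_A(P_{\theta_\omega},P_{\theta_{\omega'}})\gtrsim\|\delta\|_A\gtrsim b/N$.

All SOPs are bounded away from zero on $I\times\X$, uniformly over $\Theta$, because $a>0$. By \eqref{eq:lip}, the Kullback--Leibler divergence between any two of the sample laws is therefore $\lesssim nb^2/N^2\le b^2N$. For small $b$, this is at most one tenth of the logarithm of the number of hypotheses. By Fano's inequality \citep[Theorem 2.5]{tsy}, every estimator then errs by at least half the separation, under some hypothesis, with probability bounded away from zero. \qed

\subsection{Proof of Theorem \ref{t:cox}}

\noindent{\bf Step 1: $\Omega$ is positive definite.}
At $(\theta^0,\mu)$, the matrix $\Gamma$ is well defined and Lipschitz by Lemma \ref{l:gram}. Since $\mu(\Phi Z_1^\top)=0$,
\[
\Omega=\int_Iw\,\mu\{(Z_2-\Gamma Z_1)(Z_2-\Gamma Z_1)^\top\}\,dt .
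\]
Suppose that $c^\top\Omega c=0$, where $c$ stacks vectors $c_e\in\R^d$. Then
\[
\sum_e\{\lambda^0_e(t)\,x^\top c_e-(c^\top\Gamma)_e(t)\}\,g^0_e(x)\,p^0_{e^-}\partial_e=0\quad\text{a.e.}
\]
By Lemma \ref{l:key} and diffuseness, each expression in braces vanishes. So $X^\top c_e$ is almost surely constant, and $c_e=0$.

\smallskip\noindent{\bf Step 2: the preliminary estimators.}
The vectors $\beta$ are bounded on $\Theta_{\rm Cox}$, since $|x^\top\beta_e|\le\log B$ on $\X$ and $X$ has a nonsingular covariance matrix. By \eqref{eq:lip}, the SOPs therefore have uniform-norm entropy $O(\varepsilon^{-1/3})$. Put $\delta=p^0-p_{\hat\theta}$. Then $\|\delta\|_\X=O_P(n^{-3/7})$.

By \eqref{eq:main} and \eqref{eq:coxstab}, the quantities $|\hat\beta-\beta^0|$, $|\gamma_e-1|$ and $\|H\|$ have the same order. The function $H$ is bounded in the Sobolev space of order three, so the interpolation inequality gives $\|\dot H\|\lesssim\|H\|^{2/3}$. Hence $\|\hat\lambda-\lambda^0\|=O_P(n^{-2/7})$. By compactness, $\hat\lambda\to\lambda^0$ in $C^1(I)$ in probability. Since $\delta$ is Lipschitz in $t$, we also have $\sup_{t\in I}\mu(|\delta(t,\cdot)|^2)\to0$ in probability. The forward equation now shows that $\hat Z_1,\hat Z_2$ and their time derivatives, which are uniformly bounded, converge in $\|\cdot\|_\X$, in probability, to their values at $\theta^0$.

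Condition on the first part of the sample. For $k,l\in\{1,2\}$, the function $t\mapsto(\hat\mu-\mu)(\hat Z_k\hat Z_l^\top)$ and its derivative have expected squared $L^2(I)$ norm $O(1/n)$. The function is therefore $O_P(n^{-1/2})$ uniformly on $I$. By Lemma \ref{l:gram}, with probability tending to one $\hat\mu(\hat Z_1\hat Z_1^\top)$ has a uniformly bounded inverse, and then $\hat\Phi$ and $\hat\Psi$ are uniformly bounded. Moreover, $\|\hat\Psi-\Psi\|_\X=o_P(1)$ and $\hat\Omega=\Omega+o_P(1)$. Since $\hat\mu(\hat\Phi\hat Z_1^\top)=0$, we also have
\begin{equation}\label{eq:orth}
\sup_{t\in I}|\mu(\hat\Phi\hat Z_1^\top)|=O_P(n^{-1/2}),\qquad\int_I\mu(\hat\Phi\hat Z_2^\top)\,dt=\hat\Omega+O_P(n^{-1/2}).
\end{equation}

\smallskip\noindent{\bf Step 3: the conditional mean.}
Given the first two parts, the average in \eqref{eq:onestep} has mean
\[
\int_I\mu\big(\hat\Psi\delta^\top f/\hat f\big)\,dt=\int_I\mu(\hat\Psi\delta^\top)\,dt+o_P(n^{-1/2}),
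\]
because $\|\delta\|_\X\|\hat f-f\|_\X=o_P(n^{-3/7-1/14})$. Now $\hat\Phi$ vanishes at both ends of $I$, and $\dot\delta-\delta\hat Q=p^0(Q^0-\hat Q)$. Integration by parts gives
\[
\int_I\hat\Psi\delta^\top dt=-\int_I\hat\Phi\,\{p^0(Q^0-\hat Q)\}^\top dt .
\]
By Taylor expansion,
\[
\{p^0(Q^0-\hat Q)\}^\top=\hat Z_2^\top(\beta^0-\hat\beta)+\hat Z_1^\top(\lambda^0-\hat\lambda)+O\big\{(|\delta|+|\beta^0-\hat\beta|)(|\lambda^0-\hat\lambda|+|\beta^0-\hat\beta|)\big\}.
\]
The remainder integrates to $O_P(n^{-5/7})$. By \eqref{eq:orth}, the conditional mean equals $\hat\Omega(\hat\beta-\beta^0)+o_P(n^{-1/2})$.

\smallskip\noindent{\bf Step 4: the fluctuation.}
The contribution of subject $i$ of the third part to the average differs from $\zeta_i$ by a variable whose conditional second moment is $o_P(1)$. Also, $\mathbb E\zeta_i=0$. By Chebyshev's inequality, the average minus its conditional mean equals $\bar\zeta+o_P(n^{-1/2})$, where $\bar\zeta$ is the mean of the $\zeta_i$ over the third part. Hence \eqref{eq:onestep} equals $\beta^0-\Omega^{-1}\bar\zeta+o_P(n^{-1/2})$. Averaging the three rotations yields
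\[
\sqrt n\,(\beta^\dagger-\beta^0)=-\frac1{\sqrt n}\sum_{i=1}^n\Omega^{-1}\zeta_i+o_P(1).
\]
The $\zeta_i$ are bounded, independent and identically distributed, so the central limit theorem applies. The same second moment bound, the law of large numbers and $\hat\Omega=\Omega+o_P(1)$ give consistency of the plug-in covariance estimator. \qed

\end{document}
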